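\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper, margin=0.9in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\FP}{\mathrm{FP}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Mat}{M}

\begin{document}

\title[The degree of coherence of completed group algebras]{The exact degree of coherence of\\ completed integral group algebras}
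\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the completed integral group ring $\ZZ[[G]]$ of a profinite group $G$ is coherent only if $G$ is finite. For every compact $p$-adic analytic group $G$, we determine the least $n$ for which $\ZZ[[G]]$ is $n$-coherent.
\end{abstract}

\maketitle

\section{Introduction}

A module $M$ over a ring is `finitely $n$-presented', or `of type $\FP_n$', if there is an exact sequence $F_n\to\cdots\to F_0\to M\to 0$ in which each $F_i$ is free of finite rank. Following Costa \cite{costa}, one calls the ring `left $n$-coherent' if all left modules of type $\FP_n$ are of type $\FP_{n+1}$. For $n=1$ this is coherence in the usual sense, and the condition becomes weaker as $n$ grows.

This note concerns the completed group algebra
\[ \ZZ[[G]] := {\varprojlim}_U\, \ZZ[G/U] \]
of a profinite group $G$, the limit being over open normal subgroups. Inversion in $G$ identifies this ring with its opposite, so we work with left modules and drop the word `left'.

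Burns, Kuang and Liang \cite[Th.~1.1]{bkl} proved that $\ZZ[[G]]$ is not coherent if $G$ is countably based and has a Sylow subgroup that is not torsion. Our first result, proved in \S\ref{coh section}, removes both hypotheses.

\begin{theorem}\label{thm A}
Let $G$ be a profinite group. Then $\ZZ[[G]]$ is coherent if and only if $G$ is finite. If $G$ is infinite, then some left ideal with two generators is not finitely presented.
\end{theorem}

In the positive direction, Burns and Daoud \cite{iit} showed that $\ZZ[[\ZZ_p]]$ is $2$-coherent. The main result of \cite{bkl} is that $\ZZ[[G]]$ is $(d+3)$-coherent for every compact $p$-adic analytic group $G$ of dimension $d$. The possibility of lowering this to $d+2$ is raised in \cite[Rem.~3.7]{bkl}, where the bound $4$ is also given for certain groups of dimension two. We know of no better upper bounds in the literature, and of no earlier example of such a group for which $\ZZ[[G]]$ fails to be $2$-coherent.

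Our second result gives the optimal value for every group. We write $\fg$ for the Lie algebra of $G$ over $\QQ_p$ and $\fg^\infty$ for the intersection of its lower central series. Thus $\fg^\infty$ is the smallest ideal for which $\fg/\fg^\infty$ is nilpotent. We then set
\[ c(G) := \begin{cases} 4, &\text{if $\fg^\infty$ is simple of dimension $3$,}\\ \max\{2,\dim \fg^\infty\}, &\text{otherwise.}\end{cases}\]

\begin{theorem}\label{thm B}
Let $G$ be an infinite compact $p$-adic analytic group and $n$ a natural number. Then $\ZZ[[G]]$ is $n$-coherent if and only if $n\ge c(G)$.
\end{theorem}

In particular, $\ZZ[[G]]$ is always $(d+1)$-coherent, and it is $d$-coherent unless $d=1$ or $\fg$ is simple of dimension three. The ring $\ZZ[[\ZZ_p^d]]$ is $2$-coherent for every $d$, whereas for $\GL_k(\ZZ_p)$ with $k\ge3$ the optimal value is $k^2-1$. For torsion-free pro-$p$ groups we also deduce that modules of type $\FP_{c(G)}$ have projective dimension at most $d+1$ (Corollary \ref{pd cor}).

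Theorem \ref{thm B} is proved in \S\ref{n section}. The starting point is a necessary and sufficient condition for a suitable module $M$ to be of type $\FP_n$, in terms of the homology of the Iwasawa module $\ZZ_p[[G]]\otimes_{\ZZ[[G]]}M$ (Proposition \ref{criterion}). The upper bound then comes from the Hochschild--Serre spectral sequence attached to $\fg^\infty$. For the lower bound we construct Iwasawa modules whose rational homology vanishes in a long range of degrees, and descend them to $\ZZ[[G]]$. Two of our arguments, Proposition \ref{uv} and Lemma \ref{dense}, are modelled on arguments in \cite{bkl}.

The following standard facts about an exact sequence $0\to M_1\to M_2\to M_3\to0$ are used without comment (cf.\ \cite[\S2.1]{glaz}). If $M_1$ is free of finite rank, then $M_2$ is of type $\FP_n$ if and only if $M_3$ is. If $M_2$ is free of finite rank and $n\ge1$, then $M_3$ is of type $\FP_n$ if and only if $M_1$ is of type $\FP_{n-1}$. Hence a ring is $n$-coherent if and only if every submodule of type $\FP_{n-1}$ of a free module of finite rank is of type $\FP_n$.

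\section{Coherence results}\label{coh section}

In this section $G$ is any profinite group, $R:=\ZZ[[G]]$, and $\varepsilon$ denotes the augmentation map of any group ring. The image in $\ZZ[G/U]$ of an element $r$ of $R$ is written $r_U$. For a closed subgroup $H$ of $G$ we define a left ideal of $R$ by
\[ J_H := {\varprojlim}_U\, J_{H,U},\qquad J_{H,U} := \ker\bigl(\ZZ[G/U]\to\ZZ[G/HU]\bigr).\]
The group $J_{H,U}$ is spanned by the images of the elements $g(h-1)$ with $g\in G$ and $h\in H$.

\subsection{Ideals with two generators}

The next construction extends the one made in \cite[Prop.~2.2]{bkl} for $H\cong\ZZ_p$.

\begin{proposition}\label{uv}
Let $H$ be an infinite, countably based, closed subgroup of $G$. Then there are elements $u\neq0$ and $v$ of $R$ with $\{s\in R: sv\in Ru\}=J_H$. In particular, $(Ru+Rv)/Ru\cong R/J_H$.
\end{proposition}

\begin{proof}
Fix a basis $H=H_0\supset H_1\supset\cdots$ of open normal subgroups of $H$. Set $\Delta_m:=H/H_m$ and write $\nu_m\in\ZZ[\Delta_m]$ for the sum of the elements of $\Delta_m$.

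We first construct $u=(u_m)_m\in\ZZ[[H]]\subseteq R$ such that $\varepsilon(u)=0$ and $u_m$ acts invertibly on every non-trivial simple $\QQ[\Delta_m]$-module. Take $u_0=0$. Given $u_m$, choose a lift $u'$ to $\ZZ[\Delta_{m+1}]$, put $K:=H_m/H_{m+1}$, and set $u_{m+1}:=u'+t\sum_{k\in K}(1-k)$ with $t\in\ZZ$. This is again a lift of $u_m$. On a simple module on which $K$ acts non-trivially it acts as $u'+t|K|$, so all but finitely many $t$ are suitable. By construction, $u_m\QQ[\Delta_m]$ is the augmentation ideal of $\QQ[\Delta_m]$.

The group $A:=\varprojlim_m\ZZ/|\Delta_m|\ZZ$ contains $\ZZ$ and is uncountable, and multiplication by a non-zero integer on $A$ has finite kernel. We may therefore fix $a\in A$ with
\begin{equation}\label{irrational}
\sigma a\notin\ZZ\quad\text{for every non-zero integer }\sigma.
\end{equation}
Choose integers $a_m$ that represent $a$ modulo $|\Delta_m|$. Set $y_0:=a_0$ and, inductively, let $y_{m+1}\in\ZZ[\Delta_{m+1}]$ be a lift of
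\[ y_m+\frac{a_{m+1}-a_m}{|\Delta_m|}\,\nu_m .\]
Then $\varepsilon(y_m)=a_m$. Since $\nu_mu_m=0$, the family $v:=(y_mu_m)_m$ belongs to $\ZZ[[H]]$. If $U$ is an open normal subgroup of $G$ and $H_m\subseteq U$, we write $y_{m,U}$ for the image of $y_m$ in $\ZZ[G/U]$.

Let $s\in J_H$. The product of $s_U$ with the image of $\nu_m$ is zero, so $r_U:=s_Uy_{m,U}$ does not depend on $m$. These elements define an element $r$ of $R$, and $ru=sv$.

Conversely, suppose $sv=ru$ with $r,s\in R$. Fix an open normal subgroup $U_0$ of $G$ and a coset in $G/HU_0$. Let $\sigma$ and $\rho$ be the coefficients of this coset in the images of $s$ and $r$ in $\ZZ[G/HU_0]$. Given $k\geq 0$, choose $U\subseteq U_0$ with $H\cap U\subseteq H_k$, and then $m\ge k$ with $H_m\subseteq U$. The element $w:=s_Uy_{m,U}-r_U$ satisfies $wu_U=0$, and hence $w(h-1)=0$ for all $h\in H$. Its image in $\ZZ[G/HU_0]$ is therefore divisible by $|HU/U|$, and so by $|\Delta_k|$. This gives $\sigma a_m\equiv\rho$ modulo $|\Delta_k|$. As $k$ is arbitrary, we have $\sigma a=\rho$ in $A$, and then $\sigma=0$ by \eqref{irrational}. Thus $s\in J_H$.
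\end{proof}

\begin{lemma}\label{not fg}
If $H$ is an infinite closed abelian subgroup of $G$, then $J_H$ is not finitely generated.
\end{lemma}

\begin{proof}
The projection $G\to G/H$ has a continuous section \cite[Prop.~2.2.2]{rz}. Hence there is a continuous map $\kappa:G\to H$ with $\kappa(gh)=\kappa(g)h$ for $g\in G$ and $h\in H$. For each open subgroup $H'$ of $H$, the induced map $G\to H/H'$ factors through $G/U$ for all small enough $U$, and so extends to a homomorphism of abelian groups $\ZZ[G/U]\to H/H'$. This homomorphism sends $g(h-1)$ to the class of $h$, whatever the value of $g$.

In the limit we obtain a homomorphism of abelian groups $\psi:R\to H$ with $\psi(J_H)=H$ and $\psi(rs)=\psi(s)^{\varepsilon(r)}$ for $r\in R$ and $s\in J_H$. If $J_H$ were finitely generated, then $H$ would be finitely generated as an abstract group. This is impossible since $H$ is uncountable.
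\end{proof}

\subsection{The proof of Theorem \ref{thm A}}

If $G$ is finite, then $R$ is Noetherian. Suppose $G$ is infinite. Zelmanov \cite{zelmanov} has proved that every infinite profinite group has an infinite abelian subgroup. Let $B$ be the closure of such a subgroup, so that $B$ is the product of its Sylow subgroups $B_\ell$.

If infinitely many $B_\ell$ are non-trivial, or if some $B_\ell$ is not torsion, then $B$ has an infinite procyclic subgroup. Otherwise some $B_\ell$ is infinite and torsion, and so of finite exponent by Baire's theorem. Its subgroup of elements killed by $\ell$ is then an infinite product of copies of $\ZZ/\ell\ZZ$, and so contains $(\ZZ/\ell\ZZ)^{\mathbb{N}}$.

In all cases, $G$ has an infinite closed subgroup $H$ that is abelian and countably based. With $u$ and $v$ as in Proposition \ref{uv}, Lemma \ref{not fg} shows that $(Ru+Rv)/Ru$ is not finitely presented. Hence neither is $Ru+Rv$. \qed

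\section{$n$-coherence results}\label{n section}

In \S\ref{criterion section} and \S\ref{descent section}, $G$ is a $p$-adic analytic pro-$p$ group. We fix a basis $G=N_0\supseteq N_1\supseteq\cdots$ of open normal subgroups, taking $N_m=G^{p^m}$ if $G$ is uniform, and set
\[ \Gamma_m:=G/N_m,\quad R:=\ZZ[[G]],\quad R_m:=\ZZ[\Gamma_m],\quad \Lambda=\Lambda(G):=\ZZ_p[[G]],\quad \Lambda_m:=\ZZ_p[\Gamma_m].\]
The ring $\Lambda$ is local and Noetherian \cite{lazard}, so every submodule of $\Lambda^t$ is closed. One has $R/pR=\Lambda/p\Lambda=\FF_p[[G]]$. For an $R$-module $M$ we set $\widehat M:=\Lambda\otimes_RM$, and similarly for maps.

For a submodule $L$ of $R^t$, or of $\Lambda^t$, we write $L_m$ for its image in $R_m^t$, or in $\Lambda_m^t$. A submodule $L$ of $R^t$ is `closed' if $L=\varprojlim_mL_m$. The kernel of any homomorphism $R^s\to R^t$ is closed.

The normal subgroup $N_m/N_{m+1}$ of $\Gamma_{m+1}$ defines a central idempotent $\eta_m$ of $R_{m+1}[1/p]$, and hence a decomposition of rings
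\begin{equation}\label{split}
R_{m+1}[1/p]=R_m[1/p]\times(1-\eta_m)R_{m+1}[1/p].
\end{equation}

For a closed subgroup $H$ of $G$ we set $H_i(H,-):=\Tor_i^{\Lambda(H)}(\ZZ_p,-)$ and $H^i(H,-):=\Ext^i_{\Lambda(H)}(\ZZ_p,-)$. The ring $\Lambda$ is flat over $\Lambda(H)$ (cf.\ \cite[\S4]{brumer}). So if $H$ is normal and $X$ is a finitely generated $\Lambda$-module, then $H_i(H,X)=\Tor_i^\Lambda(\Lambda(G/H),X)$ is finitely generated over $\Lambda(G/H)$.

\subsection{A finiteness criterion}\label{criterion section}

\begin{definition}
Let $X$ be a finitely generated $\Lambda$-module. We call $X$ `$n$-acyclic' if $H_i(N_m,X)$ is finite for all $m$ and all $i$ with $1\le i\le n$. We call $X$ `residually Artin' if the natural map $X\to\prod_m\QQ_p\otimes_{\ZZ_p}X_{N_m}$ is injective.
\end{definition}

We shall use Gray's theorem \cite{gray} that a tower of countable abelian groups has vanishing $\varprojlim^1$ if and only if it satisfies the Mittag-Leffler condition.

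\begin{lemma}\label{closed}
A finitely generated submodule $L$ of $R^t$ is closed if and only if $X:=\Lambda^t/\Lambda L$ is $1$-acyclic.
\end{lemma}

\begin{proof}
Write $L$ as the image of a map $\theta:R^s\to R^t$, and let $Z_m$ be the kernel of the induced map $R_m^s\to R_m^t$. The sequences $0\to Z_m\to R_m^s\to L_m\to0$ show that $(\varprojlim_mL_m)/L\cong\varprojlim^1_mZ_m$. So $L$ is closed if and only if $(Z_m)_m$ is Mittag-Leffler. By \eqref{split}, the image of $Z_{m'}$ in $Z_m$ has finite $p$-power index for all $m'\ge m$. It is therefore equivalent to ask that $(\ZZ_p\otimes Z_m)_m$ be Mittag-Leffler.

Set $K:=\ker(\widehat\theta)=\varprojlim_m(\ZZ_p\otimes Z_m)$. There are compatible exact sequences
\[ 0\to K_m\to\ZZ_p\otimes Z_m\to H_1(N_m,X)\to0,\]
and the maps $K_{m+1}\to K_m$ are surjective. Hence $L$ is closed if and only if the tower $(H_1(N_m,X))_m$ is Mittag-Leffler. The same sequences show that this tower has limit zero and that its transition maps have finite cokernels.

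A tower of finite groups is Mittag-Leffler. Conversely, if our tower is Mittag-Leffler, then its stable images have finite index, and they vanish since the limit surjects onto them. Each $H_1(N_m,X)$ is then finite.
\end{proof}

The next result is a variant of the form of Nakayama's Lemma given in \cite[Prop.~3.3(ii)]{bkl}.

\begin{lemma}\label{dense}
Every closed submodule $L$ of $R^t$ has a finitely generated submodule $L'$ such that $\Lambda L'=\Lambda L$ and $L'_m=L_m$ for all $m$.
\end{lemma}

\begin{proof}
As $\Lambda$ is Noetherian, there is a finitely generated submodule $L^0$ of $L$ with $\Lambda L^0=\Lambda L$. Then $E_m:=L_m/L^0_m$ satisfies $\ZZ_p\otimes E_m=0$, and so is finite of order prime to $p$. By \eqref{split}, the transition map induces a decomposition $E_{m+1}\cong E_m\oplus(1-\eta_m)E_{m+1}$.

For a prime $\ell\ne p$, the ring $\ZZ_\ell[\Gamma_m]$ is a product of matrix rings over discrete valuation rings. So every submodule of $\ZZ_\ell[\Gamma_m]^t$ is generated by $t$ elements. It follows that each primary component of $E_m$, and hence $E_m$ itself, is generated over $R_m$ by $t$ elements.

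Since $\eta_m$ acts on $E_{m+1}$ as an element of $R_{m+1}$, the sum of generating $t$-tuples of $E_m$ and of $(1-\eta_m)E_{m+1}$ is a generating $t$-tuple of $E_{m+1}$. By induction we obtain $t$ elements of $\varprojlim_mE_m$ whose images generate every $E_m$. They lift to $L=\varprojlim_mL_m$ because the maps $L^0_{m+1}\to L^0_m$ are surjective. We take $L'$ to be generated by $L^0$ and these lifts.
\end{proof}

\begin{proposition}\label{criterion}
Let $L$ be a closed submodule of $R^t$ such that $M:=R^t/L$ has no element of order $p$, and let $n\ge0$. Then $M$ is of type $\FP_n$ if and only if $\widehat M$ is $n$-acyclic.
\end{proposition}

\begin{proof}
We first show that any map $\theta:R^s\to R^t$ whose cokernel has no element of order $p$ satisfies
\begin{equation}\label{kernel}
\ker(\widehat\theta)=\Lambda\cdot\ker(\theta).
\end{equation}
Write $x\in\ker(\widehat\theta)$ as $x_0+px_1$ with $x_0\in R^s$ and $x_1\in\Lambda^s$. Then $\theta(x_0)\in R^t\cap p\Lambda^t=pR^t$, and so $\theta(x_0)=p\theta(x_2)$ for some $x_2\in R^s$. Hence $x=(x_0-px_2)+p(x_1+x_2)$ belongs to $\ker(\theta)+p\ker(\widehat\theta)$, and \eqref{kernel} follows from Nakayama's Lemma.

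We now use induction on $n$, the case $n=0$ being trivial. Let $n\geq1$. If $L$ is finitely generated, then $\widehat M$ is $1$-acyclic by Lemma \ref{closed}. If $\widehat M$ is $1$-acyclic, then the same lemma shows that the module $L'$ of Lemma \ref{dense} is closed, so that $L=L'$ is finitely generated. We may therefore assume that both conditions hold.

Write $L$ as the image of a map $\theta:R^s\to R^t$. By \eqref{kernel} the sequence $0\to\widehat L\to\Lambda^t\to\widehat M\to0$ is exact, and so $H_i(N_m,\widehat L)\cong H_{i+1}(N_m,\widehat M)$ for $i\ge1$. Thus $\widehat M$ is $n$-acyclic if and only if $\widehat L$ is $(n-1)$-acyclic. By the inductive hypothesis for $L\cong R^s/\ker(\theta)$, this holds if and only if $L$ is of type $\FP_{n-1}$.
\end{proof}

\subsection{Descent of Iwasawa modules}\label{descent section}

We next ask which $\Lambda$-modules occur as $\widehat M$. For submodules of free modules there is a restriction.

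\begin{lemma}\label{artin}
If $M$ is a finitely generated submodule of $R^t$, then $\widehat M$ is residually Artin.
\end{lemma}

\begin{proof}
Write $M$ as the image of $\theta:R^s\to R^t$, and set $K:=\ker(\theta)$ and $X:=\widehat M$. Then $X=\varprojlim_mX_{N_m}$ and $X_{N_m}=\ZZ_p\otimes(R_m^s/K_m)$. The kernel of $X\to\prod_m\QQ_p\otimes_{\ZZ_p} X_{N_m}$ is therefore $\varprojlim_mT_m$, where $T_m$ is the $p$-primary torsion subgroup of $R_m^s/K_m$.

Since $K$ is closed, $\varprojlim_mR^s_m/K_m=R^s/K$. So any element of $\varprojlim_mT_m$ is represented by some $x\in R^s$. The image of $\theta(x)$ in each $R_m^t$ has finite order, and is thus zero. Hence $x\in K$.
\end{proof}

For the larger class of modules in Proposition \ref{criterion} there is essentially no restriction.

\begin{proposition}\label{descent}
Let $X$ be a finitely generated $\Lambda$-module with no element of order $p$. Then there is a closed submodule $L$ of some $R^t$ such that $M:=R^t/L$ has no element of order $p$ and $\widehat M\cong X\oplus X$.
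\end{proposition}

\begin{proof}
Write $X=\Lambda^s/K'$, and set $t:=2s$ and $K:=K'\oplus K'\subseteq\Lambda^t$. We have $\QQ[\Gamma_m]=A_0\times\cdots\times A_m$, with $A_0:=\QQ$ and $A_j:=(1-\eta_{j-1})\QQ[\Gamma_j]$ for $j\geq1$. Set $B_j:=\QQ_p\otimes A_j$ and let $V_j$ be the $B_j$-submodule of $B_j^t$ generated by the image of $K$. We call a submodule of $B_j^t$ `rational' if it is spanned over $\QQ_p$ by its intersection with $A_j^t$. Matrices act on row vectors from the right.

We claim that
\[ \Omega_j:=\{\beta\in\GL_t(B_j): V_j\beta\text{ is rational}\}\]
is dense in $\GL_t(B_j)$. The character of a finitely generated $\QQ_p[\Gamma_j]$-module $W$ takes values in $\QQ_p\cap\QQ(\mu_{p^\infty})=\QQ$. By Roquette's theorem \cite[Cor.~10.14]{isaacs}, the Schur index over $\QQ$ of an irreducible character of a finite $p$-group divides $2$. Hence $W\oplus W$ is the scalar extension of a $\QQ[\Gamma_j]$-module. By our choice of $K$, both $V_j$ and a complement to it in $B_j^t$ have the form $W\oplus W$. They are thus the scalar extensions of $\QQ[\Gamma_j]$-modules, whose direct sum has the same character as $A_j^t$ and so is isomorphic to it. This gives an element $\beta$ of $\Omega_j$. The claim follows, since $\Omega_j$ contains the dense set $\beta\cdot\GL_t(A_j)$.

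We now construct $g_j\in1+p\Mat_t(\Lambda)$ inductively, starting with $g_{-1}=1$ and with the convention $\Lambda_{-1}=0$. The kernel $O_j$ of $\Lambda_j\to\Lambda_{j-1}$ is a full $\ZZ_p$-lattice in $B_j$. So there is an $x\in p\Mat_t(O_j)$ whose sum with the image of $g_{j-1}$ in $\GL_t(B_j)$ belongs to $\Omega_j$. Let $g_j$ be the sum of $g_{j-1}$ and a lift of $x$ to $p\Mat_t(\Lambda)$. Then $g_j$ and $g_{j-1}$ agree in $\Mat_t(\Lambda_{j-1})$. The sequence therefore converges to an element $g$ of $1+p\Mat_t(\Lambda)\subseteq\GL_t(\Lambda)$ whose image in each $\GL_t(B_j)$ lies in $\Omega_j$. Replacing $K$ by $Kg$, we may assume that every $V_j$ is rational.

The space $\QQ_pK_m=\bigoplus_{j\le m}V_j$ is now spanned by $W_m:=\bigoplus_{j\le m}(V_j\cap A_j^t)$, and $K_m$ has finite index in $\ZZ_p\otimes(W_m\cap R_m^t)$. Hence $L^{(m)}:=K_m\cap R_m^t$ satisfies
\[ \ZZ_p\otimes L^{(m)}=K_m\quad\text{and}\quad L^{(m)}[1/p]=W_m\cap R_m[1/p]^t.\]
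The map $L^{(m+1)}\to L^{(m)}$ is surjective after tensoring with $\ZZ_p$ and, by \eqref{split}, after inverting $p$. It is therefore surjective. So the closed submodule $L:=\varprojlim_mL^{(m)}=K\cap R^t$ has $L_m=L^{(m)}$. The closed submodules $\Lambda L$ and $K$ of $\Lambda^t$ have the same image in every $\Lambda_m^t$, and so are equal. Thus $\widehat M=\Lambda^t/K\cong X\oplus X$. Finally, $M$ embeds in this module and so has no element of order $p$.
\end{proof}

\subsection{Finiteness of homology groups}\label{upper section}

In this subsection and the next, $G$ is a uniform pro-$p$ group of dimension $d$ with Lie algebra $\fg$. We need the following facts.

\begin{itemize}
\item[(U1)] Each $N_m$ is uniform and $\Lambda$ is a domain. For a subalgebra $\fh$ of $\fg$, the set $H$ of elements of $G$ with logarithm in $\fh$ is a uniform subgroup with Lie algebra $\fh$, and $H\cap N_m=H^{p^m}$. If $\fh$ is an ideal, then $H$ is normal and $G/H$ is uniform with Lie algebra $\fg/\fh$. If $\fh$ is central, then so is $H$. (See \cite[Chap.~4 and 7]{ddms}.)

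\item[(U2)] $G$ is a Poincar\'e group of dimension $d$, with dualising character given by the determinant of the adjoint action \cite[V.2.5.8]{lazard}. Thus $\ZZ_p$ has a resolution of length $d$ by free $\Lambda$-modules of finite rank, and there is a $\Lambda$-module $D$, free of rank one over $\ZZ_p$, with
\[ H^{d-i}(N_m,C)\cong H_i(N_m,D\otimes_{\ZZ_p}C)\]
for all $i$ and $m$ and all bounded complexes $C$ of $\Lambda$-modules. If $\operatorname{tr}\circ\operatorname{ad}$ vanishes on $\fg$, then $G$ acts trivially on $D$.

\item[(U3)] One has $H^i(G,\QQ_p)\cong H^i(\fg,\QQ_p)^G$ by \cite[V.2.4.10]{lazard}. Here $G$ acts trivially, since $\operatorname{Ad}(g)=\exp(\operatorname{ad}\log g)$ and $\fg$ acts trivially on its own cohomology. The same applies to $N_m$. So $H_i(N_m,\ZZ_p)$ has rank $\dim H^i(\fg,\QQ_p)$, and the injective restriction map $H^i(G,\QQ_p)\to H^i(N_m,\QQ_p)$ is bijective.
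\end{itemize}

For a uniform group $Q$, we call a finitely generated $\Lambda(Q)$-module $Y$ `small' if $Y_Q$ is finite. Quotients and extensions of small modules are small. Claim (i) of the next result is essentially known (see Ardakov \cite{ardakov} and Wadsley \cite{wadsley}), but we include a short proof.

\begin{lemma}\label{nilpotent}
Let $Q$ be a uniform group with nilpotent Lie algebra and $Y$ a finitely generated $\Lambda(Q)$-module.
\begin{itemize}
\item[(i)] If $Y$ is small, then all of its submodules are small and $H_a(Q,Y)$ is finite for all $a\ge0$.
\item[(ii)] If $H_1(Q,Y)$ is finite, then $H_a(Q,Y)$ is finite for all $a\ge1$, and every submodule of $Y$ that is not small contains a copy of $\Lambda(Q)$.
\end{itemize}
\end{lemma}

\begin{proof}
We prove claim (i) by induction on $\dim Q$, the case $Q=1$ being clear. By (U1) there is a central subgroup $Z\cong\ZZ_p$ such that $Q/Z$ is uniform. Set $\tau:=z-1$ for a topological generator $z$ of $Z$.

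Let $Y'$ be a submodule of $Y$. The kernels of the powers of $\tau$ on $Y/Y'$ stabilise, so $Y'\cap\tau^kY\subseteq\tau Y'$ for some $k$. Each $\tau^jY/\tau^{j+1}Y$ is a quotient of $Y/\tau Y$. Hence $Y'/\tau Y'$ has a finite filtration whose factors are subquotients of the small $\Lambda(Q/Z)$-module $Y/\tau Y$. By induction $Y'/\tau Y'$ is small, and so $Y'$ is small.

In particular, $H_0(Z,Y)=Y/\tau Y$ and $H_1(Z,Y)\cong\{y\in Y:\tau y=0\}$ are small $\Lambda(Q/Z)$-modules. The finiteness of $H_a(Q,Y)$ now follows by induction from the Hochschild--Serre spectral sequence.

For claim (ii), choose $f:\Lambda(Q)^k\to Y$ that induces an isomorphism $\QQ_p^k\cong\QQ_p\otimes_{\ZZ_p} Y_Q$. Then $\cok(f)$ is small, and so claim (i) implies that $H_1(Q,\im(f))$ is finite. This group surjects onto $\ker(f)_Q$, because $\ZZ_p^k\to\im(f)_Q$ is injective. Hence $\ker(f)$ is small.

Any non-zero submodule of $\Lambda(Q)^k$ contains a copy of $\Lambda(Q)$, which is not small. By claim (i), $f$ is therefore injective. So $Y$ is an extension of a small module by a free module, and this gives the first assertion. A submodule of $Y$ that is not small cannot embed in $\cok(f)$ and so meets $\im(f)$ non-trivially. This gives the second.
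\end{proof}

\begin{proposition}\label{upper}
Set $e:=\dim\fg^\infty$. Let $n\ge2$, and let $X$ be a finitely generated $\Lambda$-module that is $(n-1)$-acyclic but not $n$-acyclic.
\begin{itemize}
\item[(i)] One has $n\le e$.
\item[(ii)] If $n=e$ and $X$ is residually Artin, then $\fg^\infty$ is simple of dimension three.
\end{itemize}
\end{proposition}

\begin{proof}
Let $H$ be the subgroup attached to $\fh:=\fg^\infty$ by (U1). For a given $m$ we set $N:=N_m$, $H':=H\cap N$ and $Q':=N/H'$. Then $Q'$ is uniform with nilpotent Lie algebra. For a finitely generated $\Lambda(N)$-module $W$ there is a spectral sequence
\[ E^2_{a,b}=H_a(Q',Y_b(W))\Longrightarrow H_{a+b}(N,W),\qquad Y_b(W):=H_b(H',W).\]
Suppose that $b\ge1$, that $H_1(Q',Y_0(W))$ is finite and that $Y_j(W)$ is small for $1\le j<b$. Then Lemma \ref{nilpotent} shows that every term $E^2_{a,j}$ with $j<b$ and $(a,j)\ne(0,0)$ is finite. Under these hypotheses we therefore have
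\begin{equation}\label{edge}
H_b(N,W)\text{ is finite}\iff Y_b(W)\text{ is small}.
\end{equation}

Since $n\ge2$, the group $H_1(N,X)$ is finite, and so is its quotient $H_1(Q',Y_0(X))$. By \eqref{edge} and induction on $b$, the modules $Y_1(X),\dots,Y_{n-1}(X)$ are small, for every $m$. For some $m$ the group $H_n(N,X)$ is infinite, and then \eqref{edge} gives $Y_n(X)\ne0$. Applying (U2) to $H'$ proves claim (i).

Now assume the hypotheses of claim (ii). The map $x\mapsto\operatorname{tr}(\operatorname{ad}(x)|_\fh)$ vanishes on $[\fg,\fg]$, which contains $\fh$. So (U2) identifies $Y_e(X)$ with $X^{H'}$. Hence, for some $m$, there is a non-zero $x\in X$ that is fixed by $H'$. As $X$ is residually Artin, we may increase $m$ so that $x$ has non-zero image in $\QQ_p\otimes_{\ZZ_p} X_N$.

The group $H'$ acts trivially on $\Lambda(N)x$, and the image of this module in $Y_0(X)=X_{H'}$ is not small. By Lemma \ref{nilpotent}(ii) the image contains a copy of $\Lambda(Q')$. Lifting a generator of this copy to $\Lambda(N)x$, we obtain maps of $\Lambda(N)$-modules
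\[ \Lambda(Q')\xrightarrow{\ f\ }X\longrightarrow X_{H'}\]
whose composite is injective.

On modules with trivial $H'$-action the functor $\QQ_p\otimes_{\ZZ_p} Y_b(-)$ is $H_b(H',\QQ_p)\otimes_{\ZZ_p}-$, which is exact. It therefore sends the above composite, and so also $f$, to an injective map. Thus the kernel of $Y_b(f)$ is killed by a power of $p$, and is in particular small. By Lemma \ref{nilpotent}(i) we deduce that $Y_b(\Lambda(Q'))$ is small for $1\le b<e$.

As $Y_0(\Lambda(Q'))$ is free over $\Lambda(Q')$, we can apply \eqref{edge} with $W=\Lambda(Q')$. It shows that $H_b(N,\Lambda(Q'))\cong H_b(H',\ZZ_p)$ is finite for $1\le b<e$. By (U3), this means that
\[ H^b(\fh,\QQ_p)=0\quad\text{for }1\le b<e.\]
Since $e\ge2$, the algebra $\fh$ is perfect and non-zero, and so has a non-zero Levi factor $\mathfrak s$. The group $H^3(\mathfrak s,\QQ_p)$ is non-zero \cite[Th.~21.1]{ce}, and it embeds in $H^3(\fh,\QQ_p)$ because $\mathfrak s$ is a retract of $\fh$. Hence $e\le3$, and so $\fh=\mathfrak s$ is simple of dimension three.
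\end{proof}

\subsection{Modules with prescribed homology}

We now show that Proposition \ref{upper}(i) is sharp. The construction imitates the killing of homotopy groups by attaching cells.

\begin{proposition}\label{lower}
If $e:=\dim\fg^\infty\ge2$, then there is a finitely generated $\Lambda$-module, with no element of order $p$, that is $(e-1)$-acyclic but not $e$-acyclic.
\end{proposition}

\begin{proof}
Set $\fh:=\fg^\infty$, so that $[\fg,\fh]=\fh$. We first reduce to the case $\dim(\fg/\fh)\le1$.

The nilpotent algebra $\fg/\fh$ acts on $V:=\fh/[\fh,\fh]$, and $\fg V=V$. Over an algebraic closure, $V$ is the direct sum of generalised weight spaces for finitely many linear forms on $\fg$. The equality $\fg V=V$ and Engel's theorem show that none of these forms is zero. So some $x\in\fg$ acts invertibly on $V$. The subalgebra $\fg':=\fh+\QQ_px$ then satisfies $[\fg',\fh]=\fh$, whence $(\fg')^\infty=\fh$.

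Let $G'$ be the subgroup attached to $\fg'$. Suppose that $X'$ has the required properties for $G'$, and set $X:=\Lambda\otimes_{\Lambda(G')}X'$. By flatness, $X$ has no element of order $p$ and $H_i(N_m,X)=\Tor_i^{\Lambda(G')}(\Lambda_m,X')$. The latter group is a direct sum of $[G:G'N_m]$ copies of $H_i(G'\cap N_m,X')$, so $X$ has the required properties for $G$. We may thus assume that $G=G'$.

Let $H$ be the subgroup attached to $\fh$. The group $Q:=G/H$ has dimension $d-e$ and is either trivial or isomorphic to $\ZZ_p$. Set $S:=\Lambda[1/p]$ and $\overline S:=\Lambda(Q)[1/p]$, so that $\overline S$ is a principal ideal domain. On derived categories, the functor $\Phi:=\mathrm{RHom}_S(\overline S,-)$ is right adjoint to inflation from $\overline S$ to $S$, and the cohomology groups of $\Phi(C)$ are the groups $H^j(H,C)$.

Let $\mathcal T$ be the triangulated subcategory of the derived category of $S$-modules that is generated by the trivial module $\QQ_p$. Its objects are bounded, with finite-dimensional cohomology. For $C$ in $\mathcal T$, each space $H^j(H,C)$ is finite-dimensional, and we write $U^j(C)$ for its largest submodule on which $Q$ acts unipotently. This is a functorial direct summand, whose complement has vanishing $Q$-cohomology. In particular, the functors $U^j$ take exact triangles to long exact sequences.

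We have $U^1(\QQ_p)=0$. For otherwise there would be a non-zero continuous homomorphism $H\to\QQ_p$ that is invariant under conjugation by $G$, and its derivative would be a non-zero linear form on $\fh$ that kills $[\fg,\fh]=\fh$. It follows by d\'evissage that any finite-dimensional unipotent $\overline S$-module $W$ belongs to $\mathcal T$ and satisfies
\begin{equation}\label{cell}
U^0(W)=W,\qquad U^1(W)=0 .
\end{equation}

We next construct, for each $k\ge1$, an object $C_k$ of $\mathcal T$ that has no cohomology in negative degrees and satisfies
\[ U^0(C_k)\cong\QQ_p,\qquad U^j(C_k)=0\quad\text{for }1\le j\le k.\]
Take $C_1:=\QQ_p$. Given $C_k$, set $W:=U^{k+1}(C_k)$. Since $\overline S$ is hereditary, $\Phi(C_k)$ is isomorphic to the direct sum of its shifted cohomology groups. So there is a morphism $W[-k-1]\to\Phi(C_k)$ that induces the inclusion of $W$ in degree $k+1$. Let $f:W[-k-1]\to C_k$ be the adjoint morphism, and let $C_{k+1}$ be its cone. By \eqref{cell}, the map $U^{k+1}(f)$ is bijective and $U^j(W[-k-1])$ vanishes both for $j\le k$ and for $j=k+2$. The long exact sequences now show that $C_{k+1}$ has the required properties.

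Set $C:=C_d$. The restriction maps $H^j(G,-)\to H^j(N_m,-)$ are bijective on $\QQ_p$ by (U3), and hence on all of $\mathcal T$. For $j\le d$ we therefore have
\[ H^j(N_m,C)\cong H^j(G,C)\cong H^j(Q,\Phi(C))\cong H^j(Q,\QQ_p).\]

Finally, represent $D\otimes_{\ZZ_p}C$ by a complex $P_\bullet$ of free $S$-modules of finite rank, numbered homologically, with $P_i=0$ for $i\ll0$. This complex is exact in positive degrees, and so $P_{\ge0}$ is a resolution of $\cok(P_1\to P_0)$. Let $X$ be the $\Lambda$-submodule of this cokernel that is generated by a finite set of $S$-module generators. Then $X$ has no element of order $p$ and, by (U2), for all $i\ge1$ and all $m$ we have
\[ \QQ_p\otimes_{\ZZ_p} H_i(N_m,X)\cong H_i(N_m,D\otimes_{\ZZ_p} C)\cong H^{d-i}(N_m,C)\cong H^{d-i}(Q,\QQ_p).\]
The last group is zero for $i<e$ and non-zero for $i=e$.
\end{proof}

\subsection{The proof of Theorem \ref{thm B}}

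If $U$ is an open normal subgroup of $G$, then $\ZZ[[G]]$ is $n$-coherent if and only if $\ZZ[[U]]$ is \cite[Lem.~3.5]{bkl}. Indeed, $\ZZ[[G]]$ is free of finite rank over $\ZZ[[U]]$ on each side, so a $\ZZ[[G]]$-module is of type $\FP_n$ over one ring if and only if it is over the other, and every $\ZZ[[U]]$-module is a direct summand of the restriction of its induction. We may therefore assume that $G$ is uniform. We set $e:=\dim\fg^\infty$.

We first show that $R$ is $n$-coherent if $n\ge c(G)$. Let $M$ be a submodule of $R^t$ of type $\FP_{n-1}$. Then $M$ is torsion-free and is the quotient of some $R^s$ by a closed submodule. By Proposition \ref{criterion} and Lemma \ref{artin}, the module $\widehat M$ is $(n-1)$-acyclic and residually Artin. By the definition of $c(G)$ we have $n\ge2$ and $n\ge e$, with $n>e$ if $\fg^\infty$ is simple of dimension three. Proposition \ref{upper} thus shows that $\widehat M$ is $n$-acyclic. So $M$ is of type $\FP_n$, again by Proposition \ref{criterion}.

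It remains to show that $R$ is not $(c(G)-1)$-coherent. There are three cases.

If $c(G)=2$, then this follows from Theorem \ref{thm A}.

If $c(G)=e\ge3$, then we apply Proposition \ref{descent} to the module given by Proposition \ref{lower}. By Proposition \ref{criterion}, the resulting $R$-module is of type $\FP_{e-1}$ but not of type $\FP_e$.

Lastly, suppose that $\fg^\infty$ is simple of dimension three, and let $H$ be the corresponding subgroup. The ideal $J_H$ is closed, $R/J_H$ is torsion-free, and $\Lambda\otimes_RR/J_H=\Lambda(G/H)$. The group $H_i(N_m,\Lambda(G/H))$ is a direct sum of $[G:HN_m]$ copies of $H_i(H\cap N_m,\ZZ_p)$. Now $H^i(\fg^\infty,\QQ_p)$ vanishes for $i=1,2$, by Whitehead's lemmas, but not for $i=3$. By (U3) and Proposition \ref{criterion}, $R/J_H$ is therefore of type $\FP_2$ but not of type $\FP_3$. As $R\subseteq\Lambda$ is a domain, Proposition \ref{uv} gives an exact sequence
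\[ 0\to R\to Ru+Rv\to R/J_H\to0 .\]
Hence the ideal $Ru+Rv$ is of type $\FP_2$ but not of type $\FP_3$, and $R$ is not $3$-coherent. \qed

\subsection{Examples and consequences}

\begin{corollary}\label{examples}
For each prime $p$, the least $n$ for which $\ZZ[[G]]$ is $n$-coherent is equal to
\begin{itemize}
\item[(i)] $2$, if $G$ is an infinite compact $p$-adic analytic group that is nilpotent or of dimension at most two;
\item[(ii)] $4$, if $G$ is open in $\SL_2(\ZZ_p)$ or $\GL_2(\ZZ_p)$;
\item[(iii)] $k^2-1$, if $G$ is open in $\SL_k(\ZZ_p)$ or $\GL_k(\ZZ_p)$ with $k\ge3$;
\item[(iv)] $k$, if $G=\ZZ_p^k\rtimes\ZZ_p^\times$ with $k\ge2$ and $\ZZ_p^\times$ acting by scalars.
\end{itemize}
\end{corollary}

\begin{proof}
In case (i) one has $\dim\fg^\infty\le1$. In the other cases $\fg^\infty$ is $\mathfrak{sl}_2$, $\mathfrak{sl}_k$ and the abelian algebra $\QQ_p^k$ respectively.
\end{proof}

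\begin{corollary}\label{pd cor}
Let $G$ be a torsion-free $p$-adic analytic pro-$p$ group of dimension $d\ge1$. Then every $\ZZ[[G]]$-module of type $\FP_{c(G)}$ has a resolution of length at most $d+1$ by finitely generated projective modules. The bound $d+1$ is attained.
\end{corollary}

\begin{proof}
By Theorem \ref{thm B}, such a module has a resolution $F_\bullet$ by free modules of finite rank. Set $K:=\ker(F_{d+1}\to F_d)$ and $P:=F_{d+1}/K$. We must show that $P$ is projective, and we first show that each $P_{(m)}:=R_m\otimes_RP$ is projective over $R_m$.

For $i\ge2$, the Milnor exact sequences for $F_\bullet=\varprojlim_m(R_m\otimes_RF_\bullet)$ show that both $\varprojlim$ and $\varprojlim^1$ vanish on the tower $(H_i(R_m\otimes_RF_\bullet))_m$. This tower is therefore Mittag-Leffler, with stable images equal to zero. By \eqref{split}, its transition maps become surjective on inverting $p$, and so $H_i(R_m\otimes_RF_\bullet)[1/p]=0$. Taking $i=d+1$, we find that $P_{(m)}[1/p]$ is torsion-free. Thus $\ZZ_\ell\otimes P_{(m)}$ is projective over $\ZZ_\ell[\Gamma_m]$ for all $\ell\ne p$.

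Next, the module $M_1:=\im(F_1\to F_0)$ is torsion-free, so $P/pP$ is a $d$-th syzygy of $M_1/pM_1$ over $\FF_p[[G]]$. This local ring has global dimension $d$ by \cite[Th.~4.1]{brumer} and \cite{serre}, and so $\widehat P/p\widehat P=P/pP$ is free over it. By \eqref{kernel}, the module $\widehat P$ embeds in $\widehat F_d$ and so has no element of order $p$. Hence $\widehat P$ is free over $\Lambda$, and $\ZZ_p\otimes P_{(m)}$ is free over $\Lambda_m$. It follows that $P_{(m)}$ is projective.

Set $F_{(m)}:=R_m\otimes_RF_{d+1}$. The map $F_{(m+1)}\to F_{(m)}\times_{P_{(m)}}P_{(m+1)}$ is surjective because $K_{m+1}\to K_m$ is. We can therefore choose compatible sections of the maps $F_{(m)}\to P_{(m)}$. As $K$ is closed we have $P=\varprojlim_mP_{(m)}$, and so $F_{d+1}\to P$ splits.

For the last assertion, the trivial module $\FF_p$ has a finite resolution by free $R/pR$-modules of finite rank, and has projective dimension $d$ over $R/pR$. Over $R$ it is thus of type $\FP_n$ for all $n$, and has projective dimension $d+1$ by the first change of rings theorem.
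\end{proof}

\begin{remark}
In the terminology of \cite{costa}, Corollary \ref{pd cor} says that $\ZZ[[G]]$ is a $(c(G),d+1)$-ring and is not an $(n,d)$-ring for any $n$. For $G=\ZZ_p$, the $(2,2)$-property was obtained in \cite{iit} under a restriction on $p$, as reported in \cite[Rem.~3.7(ii)]{bkl}. Corollary \ref{pd cor} removes that restriction and provides a generalisation of the kind asked about there.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ardakov} K. Ardakov,
\newblock Localisation at augmentation ideals in Iwasawa algebras,
\newblock Glasgow Math. J. {\bf 48} (2006) 251--267.

\bibitem{brumer} A. Brumer,
\newblock Pseudocompact algebras, profinite groups and class formations,
\newblock J. Algebra {\bf 4} (1966) 442--470.

\bibitem{iit} D. Burns, A. Daoud,
\newblock On Integral Iwasawa Theory, I: preliminaries on $\ZZ[[\ZZ_p]]$,
\newblock preprint (cited here following \cite{bkl}).

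\bibitem{bkl} D. Burns, Y. Kuang, D. Liang,
\newblock On the coherency of completed group algebras,
\newblock arXiv:2401.05506.

\bibitem{ce} C. Chevalley, S. Eilenberg,
\newblock Cohomology theory of Lie groups and Lie algebras,
\newblock Trans. Amer. Math. Soc. {\bf 63} (1948) 85--124.

\bibitem{costa} D. L. Costa,
\newblock Parameterizing families of non-Noetherian rings,
\newblock Comm. Algebra {\bf 22} (1994) 3997--4011.

\bibitem{ddms} J. D. Dixon, M. P. F. du Sautoy, A. Mann, D. Segal,
\newblock Analytic pro-$p$ groups, 2nd ed.,
\newblock Cambridge Stud. Adv. Math. {\bf 61}, Cambridge University Press, 1999.

\bibitem{glaz} S. Glaz,
\newblock Commutative coherent rings,
\newblock Lect. Notes Math. {\bf 1371}, Springer, 1989.

\bibitem{gray} B. I. Gray,
\newblock Spaces of the same $n$-type, for all $n$,
\newblock Topology {\bf 5} (1966) 241--243.

\bibitem{isaacs} I. M. Isaacs,
\newblock Character theory of finite groups,
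\newblock Academic Press, 1976.

\bibitem{lazard} M. Lazard,
\newblock Groupes analytiques $p$-adiques,
\newblock Publ. Math. I.H.E.S. {\bf 26} (1965) 5--219.

\bibitem{rz} L. Ribes, P. Zalesskii,
\newblock Profinite groups, 2nd ed.,
\newblock Springer, 2010.

\bibitem{serre} J-P. Serre,
\newblock Sur la dimension cohomologique des groupes profinis,
\newblock Topology {\bf 3} (1965) 413--420.

\bibitem{wadsley} S. Wadsley,
\newblock Euler characteristics, Akashi series and compact $p$-adic Lie groups,
\newblock arXiv:0909.3763.

\bibitem{zelmanov} E. I. Zelmanov,
\newblock On periodic compact groups,
\newblock Israel J. Math. {\bf 77} (1992) 83--95.

\end{thebibliography}
\end{document}
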